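# A colouring proof of the Moffatt–Thompson tensor product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moffatt and Thompson proved a tensor product formula for a polynomial $Q$ of graphs in pseudo-surfaces. It yields Brylawski-type formulas for the Krushkal, Bollobás–Riordan, transition and Tutte polynomials. We give a short, self-contained proof of the full multivariate theorem. At positive integer parameters, $Q$ is a weighted count of colourings. The formula then follows by interchanging sums, and its $5\times5$ matrix is a Gram matrix.

## 1. Introduction

**Previous results.** Brylawski [1] expressed the Tutte polynomial of a tensor product $G\otimes H$ in terms of that of $G$, with new variables obtained from $H$ by solving a linear system. Huggett and Moffatt [5] gave formulas of this kind for the Bollobás–Riordan polynomial in special cases. Ellis-Monaghan and Moffatt [3] gave one for the topological transition polynomial, which Moffatt, Noble and Thompson [7] extended to tight multimatroids.

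The general result for embedded graphs is due to Moffatt and Thompson [8, Theorem 3.6], and is stated in Section 2. I know of no proof other than theirs. All statement numbers and comparisons below refer to the arXiv version of [8].

Their proof is an induction on the number of 2-sums. It rests on three structural facts about five edge operations:

1. The operations commute with one another (Lemma 2.3). This is also how $Q$ is shown to be well defined.
2. The operations commute with 2-sums (Lemma 2.5).
3. Each operation is a 2-sum with a one-edge presentation (Lemma 2.6).

Each fact requires tracking how vertices and boundary components split and recombine. The verifications of the first two are omitted in [8] as "straightforward but lengthy". For the third, one of the five cases is drawn. The matrix is then obtained by applying each of the five operations to each of five one-edge presentations.

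**What is new.** The theorem is Moffatt and Thompson's. The new contributions are a colouring formula for $Q$ (Lemma 1) and the resulting proof, which occupies Section 3.

- The proof uses none of the three facts above. It takes only definitions from [8] and relies on no other cited result.
- It handles all the 2-sums at once, with no separate cases for loops, bridges or non-orientable edges.
- It obtains all 25 matrix entries from one inner product formula.
- It shows along the way that $Q$ is well defined.

The one step shared with [8] is the reduction of a factor to five one-edge types, which appears here in Lemma 2.

**Sources of the ideas.** Counting closed curves by colouring them goes back to Penrose [10]; see [2, 6] for its use with transition polynomials. Counting classes by colouring them is the Fortuin–Kasteleyn correspondence [4]. Replacing a subnetwork by one edge with an effective weight is standard for the Potts model [11, §4]. Matrices that count the blocks in a join of partitions occur in Negami's splitting formula [9]. Here we colour curves, vertex classes and boundary classes simultaneously.

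## 2. Definitions and statement

### Packaged arrow presentations

An *arrow presentation* is a finite set of disjoint circles, called *vertices*, carrying finitely many disjoint arrows. The arrows are grouped into pairs, called *edges*. Write the arrows of an edge $e$ as $e^1\to e^2$ and $e^3\to e^4$, and call these four points the *ends* of $e$.

We use four partitions of $\{1,2,3,4\}$, and hence of the ends of any edge:
$$D=12|34,\qquad C=14|23,\qquad X=13|24,\qquad U=1234 .$$
The first three are the *pairings*. Swapping the two arrows of an edge, or reversing both, preserves each of the four partitions.

Remove from the circles the interiors of all the arrows. The remaining components are the *strands*. Each strand is an arc between two ends or a circle with no arrows. Connecting the ends of every edge according to $D$ restores the vertices. Connecting them according to $C$ gives closed curves called *boundary components*.

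A *packaged arrow presentation* is an arrow presentation together with a partition of its vertices into *vertex classes* and a partition of its boundary components into *boundary classes*. Each strand lies on one vertex and one boundary component, so we may regard each class as a set of strands. By construction,

$$\text{ends paired by } D \text{ share a vertex class, and ends paired by } C \text{ share a boundary class.}\tag{1}$$

### The five operations

Each operation is specified by three partitions.

| $s$ | operation | $\pi_s$ | $\rho_s$ | $\sigma_s$ |
|---|---|---|---|---|
| 1 | deletion | $D$ | $D$ | $U$ |
| 2 | contraction | $C$ | $U$ | $C$ |
| 3 | Penrose-contraction | $X$ | $U$ | $U$ |
| 4 | merge-deletion | $D$ | $U$ | $U$ |
| 5 | merge-contraction | $C$ | $U$ | $U$ |

To form $G*_se$, remove the edge $e$ and the interiors of its arrows. Then:

- identify ends of $e$ that lie in the same block of $\pi_s$;
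- merge the vertex classes of ends that lie in the same block of $\rho_s$;
- merge the boundary classes of ends that lie in the same block of $\sigma_s$.

By (1), an entry $U$ merges the at most two classes of that kind at $e$, while $\rho_1=D$ and $\sigma_2=C$ merge nothing.

### The 2-sum

Let $G$ and $H$ be disjoint, with edges $f$ and $e$ respectively. A *coupling* is a bijection from the arrows of $f$ to those of $e$. Number the ends so that it sends $f^1f^2$ to $e^1e^2$ and $f^3f^4$ to $e^3e^4$.

To form the *2-sum* $G\oplus H$, remove $f$, $e$ and the interiors of their arrows. Then, for each $r=1,\dots,4$, identify $f^r$ with $e^r$, merge the vertex classes of these two ends, and merge their boundary classes.

In both constructions, merging means taking unions of sets of strands, and it is transitive. Any two identified ends share both of their classes after the merging. Hence each new vertex or boundary component lies within a single merged class, to which it is assigned. These are the definitions of [8, §2.3 and Definition 5]. There, a merged class is written as the union of the old classes, with the destroyed curves replaced by the curves created from their strands.

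### The polynomial and the theorem

Give each edge $e$ five indeterminates $w_e=(w_{e,1},\dots,w_{e,5})$, called $(a_e,b_e,c_e,x_e,y_e)$ in [8]. The polynomial $Q(G)$ is defined by
$$Q(G)=\sum_{s=1}^5 w_{e,s}\,Q(G*_se)\qquad\text{for any edge } e,\tag{2}$$
together with $Q(G)=\alpha^l\beta^m\gamma^n$ when $G$ is edgeless with $l$ vertices, $m$ vertex classes and $n$ boundary classes. Lemma 1 shows that the choices of edges in (2) do not matter. Put
$$M=\alpha\beta\gamma\begin{pmatrix}
\alpha\beta&1&1&\alpha&1\\
1&\alpha\gamma&1&1&\alpha\\
1&1&\alpha&1&1\\
\alpha&1&1&\alpha&1\\
1&\alpha&1&1&\alpha
\end{pmatrix}.$$

**Theorem** (Moffatt–Thompson). *Let $G,H_1,\dots,H_k$ be disjoint packaged arrow presentations, and let $f_1,\dots,f_k$ be distinct edges of $G$. For each $i$, choose a coupling of $f_i$ with an edge $e_i$ of $H_i$, and let $G[k]=G\oplus H_1\oplus\dots\oplus H_k$. For each $i$, the system*
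$$\sum_{t=1}^5 M_{st}\,\phi^{(i)}_t=Q(H_i*_se_i)\qquad(s=1,\dots,5)\tag{3}$$
*has a unique solution $\phi^{(i)}$ in rational functions, and its entries are polynomials. Moreover,*
$$Q(G[k])=Q(G)\Big|_{\,w_{f_1}=\phi^{(1)},\ \dots,\ w_{f_k}=\phi^{(k)}}.\tag{4}$$

In [8] the entries $\phi_1,\dots,\phi_5$ are called $\phi_{(=,2)},\phi_{(\parallel,2)},\phi_\times,\phi_{(=,1)},\phi_{(\parallel,1)}$.

## 3. The proof

Let $\alpha,\beta,\gamma$ be arbitrary positive integers, and keep the $w_{e,s}$ as indeterminates. Two polynomials that agree for all such $\alpha,\beta,\gamma$ are equal. Write $[n]=\{1,\dots,n\}$ and $\Omega=[\alpha]\times[\beta]\times[\gamma]$.

A *colouring* $\kappa$ of $G$ is a free choice of

- an element of $[\alpha]$ for each strand,
- an element of $[\beta]$ for each vertex class, and
- an element of $[\gamma]$ for each boundary class.

Each end receives a colour in $\Omega$ from its strand and its two classes. Let $\kappa(e)\in\Omega^4$ list the colours of the four ends of $e$.

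For partitions $\pi,\rho,\sigma$ of $\{1,2,3,4\}$, define $\delta_{\pi,\rho,\sigma}:\Omega^4\to\{0,1\}$ as follows. Its value is $1$ exactly when the first, second and third coordinates of the four colours are constant on the blocks of $\pi$, $\rho$ and $\sigma$, respectively. Put
$$\delta_s=\delta_{\pi_s,\rho_s,\sigma_s},\qquad W_e=\sum_{s=1}^5w_{e,s}\,\delta_s .$$

An operation or a 2-sum replaces the sets of strands, vertex classes and boundary classes by quotients of these sets. A function on a quotient is the same as a function that agrees on the identified elements. The definitions therefore give:

**(A)** The colourings of $G*_se$ are the colourings $\kappa$ of $G$ with $\delta_s(\kappa(e))=1$.

**(B)** The colourings of $G\oplus H$ are the pairs of colourings $\kappa$ of $G$ and $\lambda$ of $H$ with $\kappa(f)=\lambda(e)$.

Under both correspondences, the ends of all surviving edges keep their colours.

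**Lemma 1.** *The polynomial $Q(G)$ is well defined, and at positive integers $\alpha,\beta,\gamma$,*
$$Q(G)=\sum_{\kappa}\ \prod_{e\in E(G)}W_e(\kappa(e)),\tag{5}$$
*where $\kappa$ runs over the colourings of $G$.*

*Proof.* Call the right side $S(G)$. If $G$ is edgeless, its strands are its vertices. Then $S(G)$ is the number of colourings, which is the prescribed value $\alpha^l\beta^m\gamma^n$. If $e$ is any edge, expanding the factor $W_e$ and applying (A) gives
$$S(G)=\sum_s w_{e,s}\,S(G*_se).$$
By induction on the number of edges, every way of running the recursion (2) gives a polynomial with value $S(G)$ at $(\alpha,\beta,\gamma)$. Since this holds for all positive integers, these polynomials are all equal. ∎

For a presentation $H$ with a distinguished edge $e$, and for $z\in\Omega^4$, define
$$F_H(z)=\sum_{\lambda:\ \lambda(e)=z}\ \ \prod_{g\in E(H)\setminus\{e\}}W_g(\lambda(g)),$$
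where $\lambda$ runs over colourings of $H$. The next lemma says that $F_H$ has the same form as the weight $W_e$ of a single edge.

**Lemma 2.** *There are polynomials $\phi_1,\dots,\phi_5$ in $\alpha,\beta,\gamma$ and the variables $w_{g,s}$ with $g\neq e$ such that, for all positive integers $\alpha,\beta,\gamma$,*
$$F_H=\sum_{t=1}^5\phi_t\,\delta_t .$$

*Proof.* If $H$ has an edge $g\ne e$, then expanding $W_g$ and applying (A) gives $F_H=\sum_sw_{g,s}F_{H*_sg}$. By induction, we may therefore assume that $e$ is the only edge.

Let $\pi,\rho,\sigma$ be the partitions recording which ends of $e$ share a strand, a vertex class and a boundary class, respectively. Now $F_H(z)$ counts the colourings with $\lambda(e)=z$, so
$$F_H=\alpha^l\beta^m\gamma^n\,\delta_{\pi,\rho,\sigma},$$
where $l,m,n$ count the strands, vertex classes and boundary classes that contain no end of $e$.

The four ends are joined by two arcs, so $\pi$ is a pairing. It refines both $\rho$ and $\sigma$. By (1), $D$ refines $\rho$ and $C$ refines $\sigma$. The only partition refined by two different pairings is $U$. Hence:

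- if $\pi=D$, then $\sigma=U$ and $\rho\in\{D,U\}$;
- if $\pi=C$, then $\rho=U$ and $\sigma\in\{C,U\}$;
- if $\pi=X$, then $\rho=\sigma=U$.

These are the five rows of the table, so $F_H$ is a monomial times some $\delta_t$. ∎

*Proof of the Theorem.* Let $\phi^{(i)}$ be the polynomials given by Lemma 2 for $(H_i,e_i)$. We show that they satisfy (4) and (3), and that $M$ is nonsingular.

*The formula.* By (B), a colouring of $G[k]$ consists of a colouring $\kappa$ of $G$ and colourings $\lambda_i$ of the $H_i$ with $\lambda_i(e_i)=\kappa(f_i)$ for every $i$. Apply (5) to $G[k]$ and sum over the $\lambda_i$ first:
$$Q(G[k])=\sum_\kappa\ \prod_{i=1}^kF_{H_i}(\kappa(f_i))\prod_{f\in E(G)\setminus\{f_1,\dots,f_k\}}W_f(\kappa(f)).$$
By Lemma 2, this is the sum (5) for $G$ with each $w_{f_i}$ replaced by $\phi^{(i)}$. This proves (4).

*The linear system.* For functions $u,v$ on $\Omega^4$, write $\langle u,v\rangle=\sum_zu(z)v(z)$. By (5), (A) and Lemma 2,
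$$Q(H_i*_se_i)=\langle\delta_s,F_{H_i}\rangle=\sum_t\langle\delta_s,\delta_t\rangle\,\phi^{(i)}_t .$$
Let $|\pi\vee\pi'|$ denote the number of blocks in the finest common coarsening of $\pi$ and $\pi'$. Counting the three coordinates separately gives
$$\langle\delta_s,\delta_t\rangle=\alpha^{|\pi_s\vee\pi_t|}\,\beta^{|\rho_s\vee\rho_t|}\,\gamma^{|\sigma_s\vee\sigma_t|}.$$
Each exponent is $2$ if its two partitions are the same pairing, and $1$ otherwise. So the inner product is $\alpha\beta\gamma$, with an extra factor $\alpha$ when $\pi_s=\pi_t$, an extra $\beta$ when $s=t=1$, and an extra $\gamma$ when $s=t=2$. This is $M_{st}$, which proves (3).

Both (3) and (4) hold for all positive integers $\alpha,\beta,\gamma$, so they are polynomial identities.

*Uniqueness.* In $M/(\alpha\beta\gamma)$, subtract row 4 from row 1 and row 5 from row 2. The first two rows become zero except for their diagonal entries, $\alpha(\beta-1)$ and $\alpha(\gamma-1)$. The lower right $3\times3$ block has $\alpha$ on the diagonal and $1$ elsewhere. Thus
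$$\det M=(\alpha\beta\gamma)^5\,\alpha^2(\beta-1)(\gamma-1)(\alpha-1)^2(\alpha+2),$$
which is a nonzero polynomial. ∎

## 4. Special cases

Let $f_1,\dots,f_k$ be all the edges of $G$, let every $(H_i,e_i)$ be a copy of one pair $(H,e)$, and give all edges of $G[k]$ the same five weights. The Theorem becomes the formula for $Q(G\otimes H)$ in [8, Theorem 3.2]. Setting the last three weights to zero gives [8, Corollary 3.3], their formula for the Krushkal polynomial.

Since the $\phi^{(i)}_t$ are polynomials, (3) and (4) remain true under every specialisation, even where $\det M$ vanishes. The smaller linear systems in [8, §4] arise when some of the functions $\delta_s$ coincide. In that case only the sum of their coefficients matters.

- **Bollobás–Riordan polynomial.** If $\gamma=1$, then $\delta_2=\delta_5$. The Gram matrix of $\delta_1,\dots,\delta_4$ is the $4\times4$ matrix of [8, Theorem 4.1].
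- **Transition polynomial.** If $\beta=\gamma=1$, then also $\delta_1=\delta_4$. The remaining $3\times3$ Gram matrix has $\alpha^2$ on the diagonal and $\alpha$ elsewhere, as in [8, Theorem 4.4].
- **Tutte polynomial.** If $\alpha=\gamma=1$, then $\delta_2=\dots=\delta_5$, and (5) is a $\beta$-state Potts partition function. The Gram matrix of $\delta_1,\delta_2$ is $\begin{pmatrix}\beta^2&\beta\\ \beta&\beta\end{pmatrix}$, which gives the Potts form of Brylawski's formula.
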